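\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ap}[2]{\langle\overrightarrow{#1},\overrightarrow{#2}\rangle_\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\tp}{\tilde p}
\renewcommand{\phi}{\varphi}

\title[Sharp stability in Alexandrov spaces]{Sharp stability of Yokota's rigidity theorem in Alexandrov spaces with lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yokota proved that a measure giving equality in the Lang--Schroeder--Sturm inequality spans a convex hull of constant curvature. We prove a stability theorem with optimal exponents. If the deficit is $\delta$, the trimmed model hulls map into the space with additive error $O(\delta^{1/2})$, uniformly in all dimensions. Their finite dimensional convex subsets embed with bi-Lipschitz constant $1+O(\delta^{1/3})$, which improves to $1+O(\delta/t^2)$ at distance $t$ from the boundary. The space need not be finite dimensional, locally compact or geodesic.
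\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an Alexandrov space with curvature $\ge\kappa$. For a point $p$ and a probability measure $\mu$ on $X$, the inequality of Lang--Schroeder \cite{LS} and Sturm \cite{St} says that the \emph{deficit}
$$D(p,\mu):=\int_X\int_X\ap{px}{py}\,d\mu(x)\,d\mu(y)$$
is non-negative. Yokota \cite[Theorem A]{Yo} settled the extremal case: if $D(p,\mu)=0$, then $p$ and the support of $\mu$ span a copy of a convex subset of the model space.

We ask what remains of this convex set when the deficit is small. An ultralimit argument gives no rate, and it says nothing about scales below the error. We show that $X$ still contains almost isometric copies of the model set, in the bi-Lipschitz sense, and we find the best exponents.

For example, suppose that $m+2$ points of $X$ have, up to $\eps$, the mutual distances of the vertices and an interior point of a model $m$-simplex. Then the solid simplex embeds into $X$, with vertices near the given ones, with bi-Lipschitz constant $1+O(\eps^{1/3})$. Each compact part of its interior embeds with constant $1+O(\eps)$. Both rates are optimal for every Euclidean simplex of dimension $m\ge3$.

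Sections~\ref{s:def} and \ref{s:prop} contain the notation and the known facts that we use. The theorems are stated, and compared with earlier work, in Section~\ref{s:main}. Section~\ref{s:pre} gives the basic additive estimate, Sections~\ref{s:D}--\ref{s:C} contain the proofs, and Section~\ref{s:app} gives an application to packing radii. Our general references are \cite{AKP2,BGP}.

\section{Definitions}\label{s:def}
As in \cite{Yo}, an \emph{Alexandrov space with curvature $\ge\kappa$} is a complete length space satisfying the quadruple comparison. Throughout, $(X,d)$ is such a space with more than one point. We rescale so that $\kappa\in\{-1,0,1\}$. For $\kappa=1$ we make the usual assumption $\operatorname{diam}X\le\pi$, which excludes only some one-dimensional spaces.

Let $S(r)$ be $\sinh r$, $r$ or $\sin r$ for $\kappa=-1,0,1$ respectively. We realize the model space in $\V:=\R\oplus\ell^2$ as
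$$M_\kappa=\{(S'(r),S(r)\xi)\mid r\ge0,\ |\xi|=1\}.$$
This is a hyperboloid, an affine hyperplane or a sphere. A subset is \emph{convex} if it is the intersection of $M_\kappa$ with a convex cone. For a subset $\Omega$ of the $m$-dimensional model space $M^m_\kappa$ we put
$$\Omega_t:=\{u\in M^m_\kappa\mid \bar B(u,t)\subset\Omega\},$$
with balls taken in $M^m_\kappa$.

In both $X$ and $M_\kappa$ we write $|xy|:=d(x,y)$ if $\kappa\le0$, and we use the chordal metric $|xy|:=2\sin(d(x,y)/2)$ if $\kappa=1$. A map $F$ is \emph{$L$-bi-Lipschitz} if $L^{-1}|uv|\le|F(u)F(v)|\le L|uv|$. For $\kappa=1$ and distances at most $R<\pi$, passing from $|\cdot|$ to $d$ only changes the constants in our estimates. The set of points lying metrically between $x$ and $y$ is $[x,y]$.

We set $\ap{px}{py}:=d(p,x)d(p,y)\cos\tilde\angle_\kappa(p;x,y)$, where the comparison angle is given by the law of cosines; the value is $0$ if $p\in\{x,y\}$. Let $P_1(X)$ be the set of Borel probability measures with finite first moment that are concentrated on a separable set. For $\kappa=1$ we consider $D(p,\mu)$ only when $\mu(B(p,\pi))=1$. Put $Y:=\{p\}\cup\operatorname{Supp}\mu$, omitting an antipode of $p$ if $\kappa=1$.

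\begin{defi}
A \emph{development} is a Borel map $Y\ni x\mapsto\tx\in M_\kappa$ with countable image, avoiding $-\tp$ if $\kappa=1$. Let $b_j$ be its values other than $\tp$, let $\mu_j:=\mu\{\tx=b_j\}$, and let $r_j:=d(\tp,b_j)$. For $K>0$, let $\hat Z_K\subset\V$ be the set of finite sums
$$c\,\tp+\sum_jc_jb_j,\qquad c\ge0,\quad 0\le c_j\le K\mu_j\frac{r_j}{S(r_j)}.$$
The \emph{trimmed hull} is $Z_K:=\hat Z_K\cap M_\kappa$.
\end{defi}

The sets $Z_K$ exhaust the convex hull of $\tp$ and the atoms of the developed measure. If $\kappa=0$, they consist of barycenters of measures which, away from $\tp$, have density at most $K$. In particular, if $\kappa=0$ and $\mu=\sum_{i=1}^N\lambda_i\delta_{x_i}$, then $Z_K$ is the whole hull for $K=1/\min\lambda_i$.

For $\kappa\le0$ we also use the following notation, in $X$ and in $M_\kappa$. Put $h(x,y):=\int_0^{|xy|}S$ and
\begin{equation}\label{bracket}
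\begin{split}
[q;x,y]&:=S(|qx|)S(|qy|)\cos\tilde\angle_\kappa(q;x,y)\\
&\phantom{:}=h(q,x)+h(q,y)-\kappa h(q,x)h(q,y)-h(x,y).
\end{split}
\end{equation}
In the model, $V_b(u):=-\nabla_uh(\cdot,b)$ points towards $b$ and has length $S(|ub|)$. Thus $[u;b,b']=\ip{V_b(u)}{V_{b'}(u)}$.

\section{Properties of Alexandrov spaces}\label{s:prop}
None of the following facts requires local compactness.

\begin{prop}[{\cite[Theorem 4.1]{AKP1}}]\label{p:comp}
For $q,x_1,\dots,x_n\in X$ there are $\hat q,\hat x_1,\dots,\hat x_n\in M_\kappa$ with $d(\hat q,\hat x_i)=d(q,x_i)$ and $d(\hat x_i,\hat x_j)\ge d(x_i,x_j)$.
\end{prop}

For $\kappa\le0$ this gives Euclidean vectors $v_i$ with $|v_i|=S(|qx_i|)$ and $\ip{v_i}{v_j}\le[q;x_i,x_j]$. Hence $\sum\sigma_i\sigma_j[q;x_i,x_j]\ge0$ for all $\sigma_i\ge0$, which is the Lang--Schroeder--Sturm inequality.

The first part of the next proposition goes back to Plaut \cite{Pl}. The second is the gradient exponential map of Perelman and Petrunin (cf.\ \cite{Pe}).

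\begin{prop}[{\cite[Chapters 13 and 16]{AKP2}}]\label{p:gexp}
\leavevmode
\begin{enumerate}
\item For a countable set $\{x_j\}\subset X$, there is a dense $G_\delta$-set of points $q$ that are joined to all $x_j$ by geodesics, with all $\log_qx_j$ lying in a subcone of the tangent cone $C_q$ isometric to a Hilbert space.
\item Let $\kappa\le0$ and $q\in X$. There is a map $\operatorname{gexp}_q:C_q\to X$ with $\operatorname{gexp}_q(\log_qx)=x$ for every geodesic $qx$. It is $1$-Lipschitz when $C_q$ is metrized by the law of cosines of $M_\kappa$.
\end{enumerate}
\end{prop}

If $\kappa=1$, the Euclidean cone $\hat X$ over $X$ has curvature $\ge0$ \cite{AKP2,BGP}. Its tangent cone at $(q,1)$ is $\R\times C_q$, and its metric is
\begin{equation}\label{cone}
d((x,s),(x',s'))^2=(s-s')^2+ss'|xx'|^2.
\end{equation}

A locally Lipschitz semiconcave function $f$ has a gradient, characterized by $d_qf\le\ip{\nabla_qf}{\cdot}$ and $d_qf(\nabla_qf)=|\nabla_qf|^2$. From every point there starts a locally Lipschitz curve with right velocity $\nabla f$, and it can be continued as long as its speed stays bounded \cite[Chapters 13 and 16]{AKP2}. We need the following standard consequence.

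\begin{lem}
Let $\kappa\le0$, and let $q_s$ be a gradient curve of $f=\sum w_ih(\cdot,x_i)$, where $w_i\ge0$. For $s'<s$ and $y\in X$,
\begin{align}
h(q_s,y)-h(q_{s'},y)&\le\int_{s'}^s\sum_iw_i[q_\tau;x_i,y]\,d\tau,\label{evi}\\
|q_sq_{s'}|^2&\le(s-s')\bigl(f(q_s)-f(q_{s'})\bigr).\label{energy}
\end{align}
\end{lem}

\begin{proof}
Write $h_y=h(\cdot,y)$. If there is a geodesic $qy$, with direction $\xi$ at $q$, then the first variation inequality and the triangle comparison give
$$d_qh_y(\nabla_qf)\le-S(|qy|)\ip{\xi}{\nabla_qf}\le-S(|qy|)\,d_qf(\xi)\le\sum w_i[q;x_i,y].$$
Such points $y$ are dense, and by semiconcavity $d_qh_y(\nabla_qf)$ is lower semicontinuous in $y$. So the bound holds for all $y$, and integration gives \eqref{evi}. Inequality \eqref{energy} follows from the Cauchy--Schwarz inequality, since the speed is $|\nabla f|$ and $f$ grows at the rate $|\nabla f|^2$.
\end{proof}

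\section{Statement of the main theorem}\label{s:main}

\begin{mthm}\label{A}
Let $X$ be an Alexandrov space with curvature $\ge\kappa$. Suppose that $p\in X$ and $\mu\in P_1(X)$ satisfy $D(p,\mu)<\delta$, and let $\delta'>0$. Then there are a development and a map $G:M_\kappa\to X$, which is $1$-Lipschitz if $\kappa\le0$, such that $d(G(\tx),x)\le\delta'$ on $Y$ and the following hold for every $K\ge1$, with $\beta:=K\sqrt\delta$.
\begin{enumerate}
\item $\iint\bigl|\ap{px}{py}-\ap{\tp\tx}{\tp\tilde y}\bigr|\,d\mu(x)\,d\mu(y)<\delta$.
\item Let $ab\subset Z_K$ be a geodesic of length $\le R$, and let $u,v\in ab$ be at distance at least $t\ge0$ from $a$ and $b$. Then
$$\bigl||G(u)G(v)|-|uv|\bigr|\le C\min\{\beta,\beta^2/t\}.$$
Here $C$ is absolute if $\kappa\ge0$, and depends only on $R$ if $\kappa=-1$.
\item In the same situation, with $t>0$, and with $R<\pi$ if $\kappa=1$, every point of $[G(u),G(v)]$ is within $C(R)\beta/t$ of $G(uv)$.
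\item Let $\Omega\subset Z_K$ be an $m$-dimensional compact convex set of diameter $\le R$ containing an $m$-ball of radius $\rho$. There is $C=C(m,R,\rho)$ such that:
\begin{enumerate}
\item if $C\beta\le t\le1/C$, there is a $(1+C\beta^2/t^2)$-bi-Lipschitz map $\Omega_t\to X$ which is $C\beta$-close to $G$;
\item if $C\beta\le1$, there is a $(1+C\beta^{2/3})$-bi-Lipschitz map $\Omega\to X$ which is $C\beta^{2/3}$-close to $G$.
\end{enumerate}
\end{enumerate}
\end{mthm}

For a simplex the theorem takes the following form.

\begin{mthm}\label{B}
Let $\Delta\subset M^m_\kappa$ be a simplex with linearly independent vertices $a_0,\dots,a_m$, and let $a_*$ be an interior point. There is $C=C(\Delta,a_*)$ with the following property. Suppose that the mutual distances of $p,x_0,\dots,x_m\in X$ differ from those of $a_*,a_0,\dots,a_m$ by at most $\eps\in(0,1/C]$. Then:
\begin{enumerate}
\item there is $G:\Delta\to X$, with $|G(a_i)x_i|\le\eps$, which changes distances by at most $C\eps^{1/2}$;
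\item for $C\eps^{1/2}\le t\le1/C$, there is a $(1+C\eps/t^2)$-bi-Lipschitz map $\Delta_t\to X$ which is $C\eps^{1/2}$-close to $G$;
\item there is a $(1+C\eps^{1/3})$-bi-Lipschitz map $\Delta\to X$ which is $C\eps^{1/3}$-close to $G$.
\end{enumerate}
\end{mthm}

These three rates, and hence the corresponding ones in Theorem~\ref{A}, are optimal.

\begin{mthm}\label{C}
Let $\kappa=0$ and $m\ge3$, and fix $\Delta$ and $a_*$. There is $c>0$ such that, whenever $0<\sqrt\eps/c\le t\le c$, some $m$-dimensional $X$ contains points as in Theorem~\ref{B} with the following property. Every $L$-bi-Lipschitz map $F:\Delta_t\to X$ with
\begin{equation}\label{anchor}
\bigl||F(u)x_i|-|ua_i|\bigr|\le ct\qquad\text{for all $u$ and $i$}
\end{equation}
has $L\ge1+c\eps/t^2$. Moreover, in Theorem~\ref{B} one cannot replace $C\eps^{1/2}$ by $o(\eps^{1/2})$ in \textup{(1)}, or both occurrences of $C\eps^{1/3}$ by $o(\eps^{1/3})$ in \textup{(3)}.
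\end{mthm}

The maps of Theorem~\ref{B}(2) satisfy \eqref{anchor} as soon as $t/\sqrt\eps$ is large.

The main step in the proof of Theorem~\ref{A} converts an additive error into a multiplicative one.

\begin{mthm}\label{D}
Let $\kappa\le0$, and let $\Omega\subset M^m_\kappa$ be any set of diameter $\le R$ containing a closed ball of radius $\rho$. There is $C=C(m,R,\rho)$ with the following property. Suppose that $G:\Omega\to X$ satisfies
$$|uv|-\eta\le|G(u)G(v)|\le|uv|\qquad(u,v\in\Omega),$$
and that $0<C\eta\le t\le1$. Then there is a $(1+C\eta/t)$-bi-Lipschitz map $F:\Omega_t\to X$ which is $C\sqrt{\eta t}$-close to $G$. Moreover, for each $b\in\Omega$ the function $u\mapsto h(F(u),G(b))-h(u,b)$ is $C\eta/t$-Lipschitz and has absolute value at most $C\eta$.
\end{mthm}

Parts (1)--(3) of Theorem~\ref{A} are quantitative forms of the conclusions of \cite[Theorem A]{Yo}, which is the limiting case $\delta=0$. Part (1) is essentially Proposition~\ref{p:comp}; the new assertions are those about the hull. Later work has treated exact equality, for finite arrays in \cite{AKP2,LP} and in tangent cones at barycenters in \cite{LG,LPRS,Oh}.

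When $\dim X=m$, almost isometric charts go back to \cite{BGP}, and linear estimates for strainers of full dimension appear in \cite{JL}. Lebedeva's recent bi-Lipschitz stability theorem \cite{Le} also concerns spaces of equal dimension. In our setting the distance coordinates may have singular fibers of infinite dimension, and the task is to find an almost isometric section.

We do not know whether the constant in Theorem~\ref{A}(4) can be taken independent of $m$. We make no claim of optimality for Theorem~\ref{A}(3), or for Theorem~\ref{B} with $m\le2$.

\section{Preliminaries}\label{s:pre}
In this section $\kappa\le0$, and $G$ is a $1$-Lipschitz map from a convex subset of $M_\kappa$ to $X$. Put
$$e(u,v):=h(u,v)-h(Gu,Gv)\ge0.$$
We extend $e$ bilinearly to finitely supported non-negative measures, identifying points with Dirac measures. For $\sigma=\sum\sigma_i\delta_{b_i}$ let $\bar\sigma:=\sum\sigma_ib_i\in\V$.

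\begin{lem}\label{l:jensen}
If $\bar\sigma=u\in M_\kappa$, then $e(u,\sigma)\le e(\sigma,\sigma)$.
\end{lem}

\begin{proof}
The hypothesis means that $\sum\sigma_iV_{b_i}(u)=0$ and $\sum\sigma_iS'(|ub_i|)=1$. Since $S'(|ub|)=1-\kappa h(u,b)$ and $e\ge0$, formula \eqref{bracket} gives
$$[Gu;Gb_i,Gb_j]-[u;b_i,b_j]\le e(b_i,b_j)-e(u,b_i)S'(|ub_j|).$$
Multiply by $\sigma_i\sigma_j$ and sum. The left side becomes non-negative by the Lang--Schroeder--Sturm inequality.
\end{proof}

\begin{prop}\label{p:add}
Let $a=\bar\nu$ and $b=\bar\nu'$ be points of $M_\kappa$ with $|ab|\le R$. Suppose that $e(\nu,\nu)$, $e(\nu,\nu')$ and $e(\nu',\nu')$ are at most $\beta^2$. If $u,v\in ab$ are at distance at least $t\ge0$ from $a$ and $b$, then
$$|uv|-|Gu\,Gv|\le C\min\{\beta,\beta^2/t\},$$
where $C=C(R)$, and $C=12$ if $\kappa=0$.
\end{prop}

\begin{proof}
Each point of $ab$ has the form $Aa+Bb$ with $A,B\ge0$ and $A+B\le1$. So the hypothesis passes to subsegments. For $t>0$ we may therefore assume that $a,u,v,b$ lie in this order, with $|au|=|vb|=t$ and $\ell:=|uv|>0$. Then
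$$v=\frac{S(t)a+S(\ell+t)b}{S(\ell+2t)},\qquad u=\frac{S(t)v+S(\ell)a}{S(\ell+t)}.$$
Apply Lemma~\ref{l:jensen} to the first combination, with $\nu,\nu'$ in place of $a,b$. This gives $e(v,\nu)\le\beta^2S(\ell+2t)/S(t)$. Now apply it to the second, with $\delta_v,\nu$ in place of $v,a$:
$$e(u,v)\le\frac{2S(\ell)}{S(\ell+t)}e(v,\nu)+\frac{S(\ell)^2\beta^2}{S(t)S(\ell+t)}\le4\beta^2S(\ell)\frac{S'(t)}{S(t)}.$$
The last step uses $S(\ell+2t)+S(\ell)=2S(\ell+t)S'(t)$. By convexity, $e(u,v)\ge(\ell-|Gu\,Gv|)\ell/2$. This proves the bound $C\beta^2/t$, with $C=8$ if $\kappa=0$.

The bound $C\beta$ is trivial if $|uv|\le2\beta$. Otherwise move $u$ and $v$ towards each other by $\beta$, and use the first bound with $t=\beta$. The move changes the error by at most $4\beta$.
\end{proof}

\section{Proof of Theorem~\ref{D}}\label{s:D}
We move a point of $X$ and a point of the model by controlled gradient flows until their distance coordinates agree. The model point responds to the control slightly more weakly. This lets the point of $X$ catch up, while a Lipschitz inequality between any two such pairs is preserved. The second feature is analogous to the cone condition in the theory of invariant manifolds.

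Put $M:=M^m_\kappa$ and $\eps:=\eta/t$, which we assume small. Constants depend on $m,R,\rho$. Let $a_0,\dots,a_m$ be the vertices of a regular simplex inscribed in the given ball, and write $V_\xi:=\sum\xi_iV_{a_i}$ for $\xi\in\R^{m+1}$. Then
\begin{equation}\label{nondeg}
|V_\xi(u)|\ge|\xi|/C\qquad\text{if }\textstyle\sum\xi_i=0.
\end{equation}
Indeed, $\sum\xi_ia_i$ is tangent to $M$ at the center of the ball and has length at least $|\xi|/C$. For $\kappa=0$ it equals $V_\xi(u)$. For $\kappa=-1$, the vector $V_\xi(u)$ is its Minkowski projection to $T_uM$, which is not shorter.

For a pair $z=(u,q)\in M\times X$ and $b\in\Omega$ put
$$\phi_b(z):=h(q,Gb)-h(u,b).$$
Let $\psi(z)$ be the orthogonal projection of $(\phi_{a_i}(z))_i\in\R^{m+1}$ to the hyperplane $\{\sum\xi_i=0\}$. All points below stay within a bounded distance of $\Omega$ or $G(\Omega)$. Hence \eqref{bracket} gives
\begin{equation}\label{gram}
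[q;Gb,Gb']-[u;b,b']\le C\bigl(\phi_b^+(z)+\phi_{b'}^+(z)+\eta|bb'|\bigr).
\end{equation}

Call $z$ \emph{$L$-good} if $u\in\Omega_{t/2}$ and $\phi_b(z)\le L\eta(t+|ub|)$ for all $b\in\Omega$. In the next two lemmas the constants, and the required smallness of $\eps$, also depend on $L$.

A \emph{frame} at $u^0\in\Omega_{t/2}$ is the following list of points $b$ with weights $\omega_b$:
\begin{itemize}
\item $a_0,\dots,a_m$ and one arbitrary point of $\Omega$, with weight $1$;
\item the vertices $y_0,\dots,y_m$ of a regular simplex with center $u^0$ and circumradius $t/2$, with weight $1/t$.
\end{itemize}
Put $W_b:=\omega_bV_b$. There is $C_0$ such that, if $|uu^0|\le t/C_0$, then $|W_b(u)|\le C$ and the $W_{y_j}(u)$ are close to the vertices of a regular simplex of size comparable to $1$ centered at $0$. Thus their convex hull contains $B(0,1/C)$, and
\begin{equation}\label{span}
|\theta|\le C\max_b\ip{W_b(u)}{\theta}\qquad(\theta\in T_uM).
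\end{equation}

\begin{lem}\label{l:split}
Let $(u,q)$ be $L$-good, with $|uu^0|\le t/C_0$, and let $q'\in X$. There are $\zeta\in T_uM$ and $n\ge0$ with $|\zeta|^2+n^2=S(|qq'|)^2$ such that, for every $b$ in the frame,
$$\omega_b[q;Gb,q']\ge\ip{W_b(u)}{\zeta}-C(\eps|\zeta|+\sqrt\eps\,n).$$
\end{lem}

\begin{proof}
By \eqref{gram} and goodness,
\begin{equation}\label{gram2}
\omega_b\omega_{b'}[q;Gb,Gb']-\ip{W_b}{W_{b'}}\le C\omega_b\omega_{b'}\eta(t+|ub|+|ub'|)\le C\eps.
\end{equation}
Apply Proposition~\ref{p:comp} at $q$. Let $v_b$ be $\omega_b$ times the vector of $Gb$, and let $\xi$ be the vector of $q'$. By \eqref{gram2}, the numbers $N_{bb'}:=\ip{v_b}{v_{b'}}-\ip{W_b}{W_{b'}}$ are at most $C\eps$.

Expressing $-\sum_bW_b$ as a non-negative combination of the $W_{y_j}$, we get a relation $\sum\sigma_bW_b=0$ with $1\le\sigma_b\le C$. Then $\sum\sigma_b\sigma_{b'}N_{bb'}\ge0$, and so $|N_{bb'}|\le C\eps$ for all $b,b'$.

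Define a linear map $A$ on $T_uM$ by $AW_{y_j}=v_{y_j}$ for $1\le j\le m$. Then $A^*A=I+O(\eps)$ and $A^*v_b=W_b+O(\eps)$. So the isometric embedding $J:=A(A^*A)^{-1/2}$ satisfies $J^*v_b=W_b+O(\eps)$. The component of $v_b$ normal to the image of $J$ has squared length $|v_b|^2-|J^*v_b|^2=O(\eps)$. Take $\zeta:=J^*\xi$, let $n$ be the length of the normal component of $\xi$, and use $\omega_b[q;Gb,q']\ge\ip{v_b}{\xi}$.
\end{proof}

\begin{lem}\label{l:lower}
Let $z=(u,q)$ and $z'=(u',q')$ be $L$-good, and put $\ell:=|uu'|$. Suppose that $\psi(z)=\psi(z')=0$ and $|qq'|\le(1+L\eps)\ell$. Then, for all $b\in\Omega$,
$$|qq'|\ge(1-C\eps)\ell,\qquad|\phi_b(z)|\le C\eta,\qquad|\phi_b(z)-\phi_b(z')|\le C\eps\ell.$$
\end{lem}

\begin{proof}
Goodness gives $|q\,Gb'|\le t/2+C\eta$ whenever $|ub'|=t/2$. Choosing $b'$ with $u\in b'b$, we get
$$|q\,Gb|\ge|Gb'\,Gb|-|q\,Gb'|\ge|ub|-C\eta.$$
Hence $|\phi_b(z)|\le C\eta$, and likewise for $z'$. Prolonging $uu'$ by $t/2$ at both ends gives $|qq'|\ge\ell-C\eta$ in the same way. This proves the lemma unless $\ell/t$ is small, which we now assume.

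Take a frame at $u$ containing the given point of $\Omega$. Lemma~\ref{l:split} gives $(\zeta,n)$ for $z$ and $q'$, and $(\zeta',n')$ for $z'$ and $q$. Put
\begin{gather*}
\theta:=\zeta-V_{u'}(u),\qquad\theta':=\zeta'-V_u(u'),\\
P_b:=\omega_b(\phi_b(z)-\phi_b(z')),\qquad E:=\eps\ell+\sqrt\eps\,(n+n').
\end{gather*}
By \eqref{bracket}, the difference $[q;Gb,q']-[u;b,u']$ equals
$$\phi_b(z)-\phi_b(z')+\bigl(h(q,q')-h(u,u')\bigr)\bigl(1-\kappa h(q,Gb)\bigr)-\kappa h(u,u')\phi_b(z).$$
The last two terms are at most $C\eps\ell^2$. This and the symmetric estimate give
$$\ip{W_b(u)}{\theta}\le P_b+CE,\qquad\ip{W_b(u')}{\theta'}\le-P_b+CE.$$

Identify the two tangent spaces by parallel transport, so that $|W_b(u)-W_b(u')|\le C\ell/t$. Put $E':=E+(\ell/t)|\theta'|$. Adding the two inequalities and using \eqref{span}, we get $|\theta+\theta'|\le CE'$. The same inequalities then yield
$$|P_b-\ip{W_b(u)}{\theta}|\le CE'.$$
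Since $\psi(z)=\psi(z')$, the number $P_{a_i}$ does not depend on $i$. So \eqref{nondeg} gives $|\theta|\le CE'$. As $\ell/t$ is small, it follows that $|\theta|+|\theta'|+|P_b|\le CE$.

Finally,
$$n^2=S(|qq'|)^2-|\zeta|^2\le C\eps\ell^2+2S(\ell)|\theta|\le C\ell E,$$
and the same holds for $n'$. Hence $n+n'\le C\sqrt\eps\,\ell$ and $E\le C\eps\ell$. Therefore $|P_b|\le C\eps\ell$ and $S(|qq'|)\ge|\zeta|\ge S(\ell)-C\eps\ell$.
\end{proof}

We now introduce the flows. Let $T:=t/C_1$, where $C_1$ will be large. A \emph{control} is a measurable map $w$ from $[0,T]$ to the simplex of probability vectors in $\R^{m+1}$. If $w$ is piecewise constant, the \emph{$w$-curve} $q_s$ from $q_0\in G(\Omega)$ is the concatenation of gradient curves of $f_w:=\sum w_ih(\cdot,Ga_i)$. In $M$, a $w$-curve is a solution of $\dot u=-V_w(u)$. For $C_1$ large, $w$-curves starting in $G(\Omega)$, or meeting $\Omega$, exist on $[0,T]$ and have speed $\le C$ and length $\le t/4$.

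Let $q_s$ be a $w$-curve and $q'_s$ a $w'$-curve. Applying \eqref{evi} in each variable and using \eqref{bracket}, we get, almost everywhere,
\begin{equation}\label{two}
\frac{d}{ds}h(q,q')\le\sum_i(w_i-w'_i)\bigl(h(q,Ga_i)-h(q',Ga_i)\bigr)+g\,h(q,q'),
\end{equation}
where $g:=2-\kappa f_w(q)-\kappa f_{w'}(q')$. By Gronwall's inequality,
\begin{equation}\label{stab}
|q_sq'_s|\le C\bigl(|q_0q'_0|+\|w-w'\|_{L^1}\bigr).
\end{equation}
Since $X$ is complete, we can now define $w$-curves for all controls by approximation. Inequality \eqref{evi} persists, and hence so do \eqref{two} and \eqref{stab}. In $M$ the analogues of \eqref{evi} and \eqref{two} are equalities.

\begin{lem}\label{l:track}
Let $u^*_s$ and $q_s$ be the $w$-curves from $u_0\in\Omega_{3t/4}$ and from $G(u_0)$. Then $\phi_b(u^*_s,q_s)\le C\eta t$ for all $b\in\Omega$, and each function $s\mapsto\phi_{a_i}(u^*_s,q_s)$ is $C\eps$-Lipschitz. Here $C$ does not depend on $C_1$.
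\end{lem}

\begin{proof}
We may assume that $w$ is piecewise constant. Let $\chi(s):=\sup_b\phi_b^+(u_s^*,q_s)$. Then $\chi(0)=0$, and \eqref{evi} and \eqref{gram} give $\chi(s)\le C\int_0^s(\chi+\eta)$. This proves the first assertion. In particular $(u^*_s,q_s)$ is $C$-good.

Fix $s$ near which $w$ is constant, and take a frame at $u^*_s$. For small $\tau>0$ put
$$Q_b:=\omega_b\bigl(h(q_s,Gb)-h(q_{s-\tau},Gb)\bigr)/\tau=\omega_b[q_s;Gb,q_{s-\tau}]/\tau+o(1).$$
Apply Lemma~\ref{l:split} with $q'=q_{s-\tau}$, and write its output as $(\tau\zeta,\tau n)$. Set $E:=\eps+\sqrt\eps\,n$. That lemma, together with \eqref{evi} and \eqref{gram2}, gives for small $\tau$
$$\ip{W_b}{\zeta}-CE\le Q_b\le\ip{W_b}{V_w}+C\eps.$$
Thus $|\zeta-V_w|\le CE$ by \eqref{span}. By \eqref{energy},
$$|\zeta|^2+n^2\le\sum w_iQ_{a_i}+o(1)\le|V_w|^2+C\eps.$$
Hence $n^2\le CE$, which implies $E\le C\eps$. So $Q_{a_i}=\ip{V_{a_i}}{V_w}+O(\eps)$. Since $\ip{V_{a_i}}{V_w}$ is the derivative of $h(u^*_s,a_i)$, the second assertion follows.
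\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\gamma:=C_2\eps\le1/4$, where $C_2\ge1$ will be chosen after $C_1$. Until both are fixed, the other constants do not depend on them. Put
$$\vartheta(s):=1-\gamma(1+s/T),\qquad\bar w:=\tfrac1{m+1}(1,\dots,1).$$

Fix $v\in\Omega_t$. For a control $w$, let $u_s$ be the curve in $M$ with control $\bar w+\vartheta(w-\bar w)$ and \emph{terminal} point $u_T=v$. Let $q_s$ and $u^*_s$ be the $w$-curves from $G(u_0)$ and $u_0$, and put $z_s:=(u_s,q_s)$. By \eqref{stab} in $M$,
\begin{equation}\label{lag}
|u_su^*_s|\le C\gamma T.
\end{equation}
The hypothesis on $G$ gives $|\psi(z_0)|\le C_3\eta$. Put $\lambda(s):=C_3\eta(1-s/T)$. We want a control satisfying
\begin{equation}\label{feed}
w(s)=\bar w-\frac{\psi(z_s)}{(m+1)\max\{|\psi(z_s)|,\lambda(s)\}}\qquad(0\le s<T).
\end{equation}

The controls form a closed convex subset of $L^1$. By \eqref{stab}, the right side of \eqref{feed} defines a continuous map of this set into itself. Its values are uniformly bounded, and uniformly Lipschitz on each $[0,T']$ with $T'<T$. So its image is precompact in $L^1$, and Schauder's theorem gives a solution. Choose one for each $v$, and set $F(v):=q_T$.

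\begin{step}
We have $\psi(v,F(v))=0$.
\end{step}
Write $\phi_{a_i}(z_s)=\phi_{a_i}(u^*_s,q_s)+h(u^*_s,a_i)-h(u_s,a_i)$. By Lemma~\ref{l:track} and \eqref{lag}, almost everywhere
$$\frac d{ds}\phi_{a_i}(z_s)=(1-\vartheta)\ip{V_{a_i}(u_s)}{V_{w-\bar w}(u_s)}+O(\gamma T+\eps).$$
Where $|\psi|>\lambda$, put $\xi:=\psi/|\psi|$. Then \eqref{feed} and \eqref{nondeg} give
$$\frac d{ds}|\psi(z_s)|\le-\frac{1-\vartheta}{m+1}|V_\xi|^2+C(\gamma T+\eps)\le-\frac{\gamma}{C_4}+C\gamma T+C\eps.$$
Take $C_1$ so large that $CT\le1/(3C_4)$. Then take $C_2$ so large that $C\eps$ and $|\dot\lambda|=C_1C_3\eps$ are both at most $\gamma/(3C_4)$. Now $\frac d{ds}|\psi|\le\dot\lambda$ almost everywhere on $\{|\psi|>\lambda\}$. Hence $|\psi(z_s)|\le\lambda(s)$ throughout, and $\psi(z_T)=0$.

\begin{step}
We have $(1-2\gamma)\,h(Fv,Fv')\le h(v,v')$ for all $v,v'\in\Omega_t$.
\end{step}
Mark the objects belonging to $v'$ with primes, and put $U:=\vartheta h(q,q')-h(u,u')$. Then $U(0)\le0$. The controls of $u$ and $u'$ differ by $\vartheta(w-w')$. Let $\hat g$ be the coefficient in the model version of \eqref{two} for these two curves. Subtracting that identity from $\vartheta$ times \eqref{two}, we obtain
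$$\dot U\le\vartheta\ip{w-w'}{\psi(z)-\psi(z')}+\hat gU+\bigl(\dot\vartheta+\vartheta(g-\hat g)\bigr)h(q,q').$$

The first term is non-positive by \eqref{feed}, because $\psi\mapsto\psi/\max\{|\psi|,\lambda\}$ is the gradient of a convex function. By Lemma~\ref{l:track} and \eqref{lag}, we have $g-\hat g\le C(\eta+\gamma)\le C\gamma$, whereas $\dot\vartheta=-\gamma/T$. So the last term is non-positive too, provided that $C_1$ was chosen large enough; this requirement does not involve $C_2$. Thus $\dot U\le\hat gU$, and $U(T)\le0$.

\begin{step}
The map $F$ has the required properties.
\end{step}
Now $C_1$ and $C_2$ are fixed, and \eqref{lag} reads $|vu^*_T|\le C\eta$. With Lemma~\ref{l:track}, this shows that $(v,Fv)$ is $C$-good. Taking $b=v$ in the definition of goodness gives $|Fv\,Gv|\le C\sqrt{\eta t}$. By Step 2, $F$ is $(1+C\eps)$-Lipschitz. Step 1 and Lemma~\ref{l:lower} give the remaining assertions.
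\end{proof}

\section{Proofs of Theorems~\ref{A} and \ref{B}}\label{s:A}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{The development and Part (1).}
Choose a Borel map $x\mapsto x'$ from $Y\setminus\{p\}$ to a countable subset of $Y$, with uniformly small displacement. Then choose $p'$ near $p$ as in Proposition~\ref{p:gexp}(1) for this subset. If $\kappa=1$, we also let $p'$ avoid the countably many antipodes of the points $x'$.

As the displacements tend to $0$, dominated convergence shows that $\ap{p'x'}{p'y'}\to\ap{px}{py}$ in $L^1(\mu\otimes\mu)$. We make the displacements at most $\delta'$ and the $L^1$-distance less than $(\delta-D(p,\mu))/2$.

Identify the closed span $\mathcal H$ of the vectors $\log_{p'}x'$ with a subspace of $\ell^2$. Put $\tp:=(1,0)$, and put $\tx:=(S'(r),S(r)\xi)$ if $\log_{p'}x'=r\xi$ with $|\xi|=1$. Angles are not less than comparison angles, so
$$N(x,y):=\ap{p'x'}{p'y'}-\ap{\tp\tx}{\tp\tilde y}\ge0.$$
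The subtracted term has integral $|\int\log_{p'}x'\,d\mu|^2\ge0$. Hence
\begin{equation}\label{N}
\iint N\,d\mu\,d\mu<\tfrac12\bigl(\delta+D(p,\mu)\bigr)<\delta,
\end{equation}
and Part (1) follows.

\emph{Parts (2) and (4a) for $\kappa\le0$.}
On $M_\kappa\cap(\R\oplus\mathcal H)$ define $G:=\operatorname{gexp}_{p'}\circ\log_{\tp}$. Extend it to $M_\kappa$ by the nearest point projection. Then $G$ is $1$-Lipschitz and $G(\tx)=x'$. By \eqref{bracket}, we have $e(\tp,b_j)=0$ and
\begin{equation}\label{eN}
e(b_i,b_j)=\frac{S(r_i)S(r_j)}{r_ir_j}N(x,y)\qquad\text{if }\tx=b_i,\ \tilde y=b_j.
\end{equation}
Represent each point of $Z_K$ by the measure $c\delta_{\tp}+\sum c_j\delta_{b_j}$ from the definition. By \eqref{N}, any two such measures satisfy $e(\nu,\nu')\le\beta^2$. So Proposition~\ref{p:add} gives Part (2).

Every geodesic with endpoints in $\Omega_{t/2}$ extends by $t/2$ at both ends within $\Omega$. Hence Theorem~\ref{D} applies to $G|_{\Omega_{t/2}}$ with $\eta=C\beta^2/t$. Since $\Omega_t\subset(\Omega_{t/2})_{t/2}$, this proves (4a).

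\emph{Parts (2) and (4a) for $\kappa=1$.}
In the cone $\hat X$, the logarithm of $(x',s)$ at $(p',1)$ is $s\tx-\tp\in\R\oplus\mathcal H$. Put $\hat G(a):=\operatorname{gexp}_{(p',1)}(a-\tp)$, and extend it to $\V$ by orthogonal projection. Then $\hat G:\V\to\hat X$ is $1$-Lipschitz and
\begin{equation}\label{Ghat}
\hat G(s\tx)=(x',s)\qquad(s\ge0).
\end{equation}

We apply Section~\ref{s:pre} to $\hat G$, with curvature bound $0$. By \eqref{cone}, we have $e(s\tx,s'\tilde y)=ss'e(\tx,\tilde y)$, and both $e(\tp,b_j)=0$ and \eqref{eN} remain true. Represent $a\in\hat Z_K$ by the probability measure $\nu$ with mass $c/s$ at $s\tp$, mass $c_j/s$ at $sb_j$, and the remaining mass at $0$. Here $s$ is so large that the remaining mass is at least $1/2$. Again any two such measures satisfy $e(\nu,\nu')\le\beta^2$.

Lemma~\ref{l:jensen} also gives $e(a,0)\le2\beta^2$. Let $\|\cdot\|$ denote the distance to the vertex of $\hat X$. Since $sZ_K\subset\hat Z_{sK}$, we get
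\begin{equation}\label{radial}
0\le s-\|\hat G(su)\|\le4s\beta^2\qquad(u\in Z_K,\ s\ge0).
\end{equation}

Let $G(u)$ be the $X$-component of $\hat G(u)$, chosen arbitrarily if $\hat G(u)$ is the vertex. By \eqref{radial}, the point $(G(u),1)$ is within $4\beta^2$ of $\hat G(u)$ for $u\in Z_K$. In Part (2), the straight segment from $u$ to $v$ extends by $t/2$ at both ends within $\hat Z_{2K}$. So Proposition~\ref{p:add} proves Part (2) when $\beta\le1$, and the case $\beta>1$ is trivial.

For (4a), consider the convex body
$$\hat\Omega:=\{su\mid u\in\Omega,\ 0\le s\le2\}\subset\hat Z_{2K}$$
in $\R^{m+1}$. By Proposition~\ref{p:add} and \eqref{radial}, Theorem~\ref{D} applies to $\hat G$ on $\hat\Omega_{t/4}\cup\{0\}$, with $\eta=C\beta^2/t$. It gives a $(1+C\eta/t)$-bi-Lipschitz map $\hat F$ on $\hat\Omega_{t/2}\supset\Omega_t$. Its last assertion, with $b=0$, shows that on $\Omega_t$ the function $\|\hat F\|$ equals $1+O(\eta)$ and is $C\eta/t$-Lipschitz. By \eqref{cone}, the $X$-component of $\hat F$ is $(1+C\eta/t)$-bi-Lipschitz on $\Omega_t$ and $C\beta$-close to $G$.

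\emph{Part (4b).}
Let $o$ be the center of the given ball. The convex cone over $\Omega$ contains a ball of radius $1/C$ about $o$ in its linear span. Hence, for a suitable $C'$, the map sending $u$ to the point of $M_\kappa$ on the ray through $u+C'to$ takes $\Omega$ into $\Omega_t$. This map is $Ct$-close to the identity in $C^1$, and so it is $(1+Ct)$-bi-Lipschitz. Compose it with the map of (4a), and take $t=\beta^{2/3}$.

\emph{Part (3).}
We may assume that $\beta/t$ is small and that $a,u,v,b$ lie in this order. Put $\eta:=\beta^2/t$, and let $a'\in au$ satisfy $d(a',u)=t/2$. By Part (2), $G$ changes distances on $a'v$ by $O(\eta)$.

Given $q\in[Gu,Gv]$, choose $c\in uv$ with $s:=d(u,c)=d(Gu,q)+O(\eta)$. For both $y=q$ and $y=Gc$ we have
$$d(Gu,y)=s+O(\eta),\qquad d(Ga',y)\ge t/2+s-C\eta.$$
For $y=q$, the second estimate follows from $d(Ga',q)\ge d(Ga',Gv)-d(q,Gv)$.

Proposition~\ref{p:comp} at $Gu$ gives model points $\hat u,\hat a,\hat q,\hat c$ for $Gu,Ga',q,Gc$, and they satisfy the same estimates. Let $\theta$ be the angle between $\hat u\hat y$ and the prolongation of $\hat a\hat u$, where $\hat y\in\{\hat q,\hat c\}$. The law of cosines gives $tS(d(\hat u,\hat y))(1-\cos\theta)\le C\eta$. So both $\hat q$ and $\hat c$ lie within $C\sqrt{\eta/t}$ of the point at distance $s$ on that prolongation. Hence $d(q,Gc)\le d(\hat q,\hat c)\le C\beta/t$.
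\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose $\lambda_i>0$ with $\sum\lambda_i=1$ and $\sum\lambda_i\log_{a_*}a_i=0$. Then $\mu:=\sum\lambda_i\delta_{x_i}$ has $D(p,\mu)<C\eps$. Apply Theorem~\ref{A} with $\delta=C\eps$ and $\delta'=\eps$.

By Part (1), the edge lengths of the simplex $\tilde\Delta$ with vertices $\tx_i$ differ from those of $\Delta$ by $O(\eps)$. So the linear map $a_i\mapsto\tx_i$, followed by radial projection, is a $(1+C\eps)$-bi-Lipschitz map of $\Delta$ onto $\tilde\Delta$. It takes $\Delta_t$ into $\tilde\Delta_{t/2}$. Also $\tilde\Delta\subset Z_K$ for some $K=K(\Delta,a_*)$. The theorem now follows from Parts (2) and (4).
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{s:C}
We place a conical singularity at distance about $t$ from the edge $a_0a_1$, almost parallel to it. Let $\lambda_0,\dots,\lambda_m$ be the barycentric coordinates of $\Delta\subset\R^m$. For small $\tau>0$ define an affine map $y=(y_1,y_2)$ by
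$$y_1:=\sum_{j\ge2}\lambda_j-\tau(\lambda_0+\lambda_1),\qquad y_2:=\lambda_3-\lambda_2+2\tau(\lambda_1-\lambda_0).$$
The flat $P:=\{y=0\}$ has codimension two. It contains the point $u_0$ with $\lambda_0=\lambda_1$ and $\lambda_j=\tau/((1+\tau)(m-1))$ for $j\ge2$. We take $\tau=Ct$, so that $B:=\bar B(u_0,t)\subset\Delta_t$.

We have $y(a_0)=\tau(-1,-2)$ and $y(a_1)=\tau(-1,2)$. The other vertices and $a_*$ are mapped into $\{|y_2|\le y_1\}$. Use cylindrical coordinates about $P$, with radius $r$ and angle $\theta\in[-\pi,\pi]$, where $\theta=\pm\pi$ on $\{y_2=0,\ y_1<0\}$. The linear part of $y$ has rank two, also at $\tau=0$. Hence there is $\alpha_0>0$, independent of $t$, such that:
\begin{itemize}
\item each of $a_*,a_0,\dots,a_m$ has $|\theta|\le\pi-\alpha_0$;
\item for every pair other than $\{a_0,a_1\}$, the values of $\theta$ differ by at most $\pi-\alpha_0$.
\end{itemize}

For $\alpha\le\alpha_0$, let $X$ be obtained from $\{|\theta|\le\pi-\alpha/2\}$ by gluing its two sides. It is the product of $\R^{m-2}$ with a cone of angle $2\pi-\alpha$, so it has curvature $\ge0$. Let $p,x_i$ be the images of $a_*,a_i$. Of their mutual distances only $|x_0x_1|$ has changed. It has changed by at most $C\alpha t^2$, because $r(a_0),r(a_1)\le Ct$. We take $\alpha:=\eps/(Ct^2)$, which is small when $c$ is small.

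Let $\iota:X\to\R^m$ be the homeomorphism that multiplies $\theta$ by $\pi/(\pi-\alpha/2)$. The law of cosines gives
$$\bigl||qx_i|^2-|\iota(q)a_i|^2\bigr|\le C\alpha\,r(q)\qquad(q\in X).$$
Let $F$ be any map satisfying \eqref{anchor}, and let $u\in B$. The differences of the squared distances to the $a_i$ are affine coordinates on $\R^m$. Hence $|\iota F(u)-u|\le C(ct+\alpha\,r(Fu))$. Also $r(Fu)\le|\iota F(u)-u|+t$. For small $c$ it follows that
\begin{equation}\label{near}
|\iota F(u)-u|\le t/2\qquad(u\in B).
\end{equation}

Suppose that $F$ is $L$-bi-Lipschitz and satisfies \eqref{near}. Brouwer's theorem, applied to $u\mapsto u_0+u-\iota F(u)$, gives an interior point $u_1$ of $B$ with $F(u_1)\in P$. Compare volumes in the inclusion $F(B(u_1,s))\subset B(F(u_1),Ls)$ for small $s$. This gives
\begin{equation}\label{vol}
L^{-m}\le(1-\alpha/2\pi)L^m.
\end{equation}
Thus $L\ge1+c\eps/t^2$, after decreasing $c$.

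Now take $t=\eps^{1/3}$. A $(1+o(t))$-bi-Lipschitz map $F:\Delta\to X$ with $|F(a_i)x_i|=o(t)$ would satisfy \eqref{anchor}. This contradicts $L\ge1+ct$.

Finally take $t=\sqrt\eps/c$, so that $\alpha$ is a fixed positive number. Suppose that, along a sequence $\eps\to0$, there are maps $G:\Delta\to X$ with additive error $o(t)$ and $|G(a_i)x_i|=o(t)$. They satisfy \eqref{anchor}, and hence \eqref{near}. Rescale by $1/t$ about $u_0$; this leaves $X$ and $\iota$ unchanged. A subsequence converges to an isometric embedding of the unit ball satisfying \eqref{near} with $t=1$. This contradicts \eqref{vol}. \qed

\section{Applications}\label{s:app}
In a space of curvature $\ge1$, any $m+2$ points at mutual distance $\arccos\frac{-1}{m+1}$ lie in a round $m$-sphere. This is due to Grove--Wilhelm \cite{GW} in finite dimension and to Yokota \cite[Section 9]{Yo} in general. The existence of this sphere is stable, with a linear rate.

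\begin{prop}
For each $m\ge1$ there is $C=C(m)$ with the following property. Suppose that $X$ has curvature $\ge1$ and contains $m+2$ points at mutual distances at least $\arccos\frac{-1}{m+1}-\eps$, where $0<\eps\le1/C$. Then there is a map $\mathbb S^m\to X$ which is $(1+C\eps)$-bi-Lipschitz for the chordal metrics.
\end{prop}

\begin{proof}
Call the points $x_i$. As in \eqref{Ghat}, there are unit vectors $\tx_i\in\V$ and a $1$-Lipschitz map $\hat G:\V\to\hat X$ with $\hat G(s\tx_i)=(x_i,s)$ for all $s\ge0$. For $i\ne j$,
$$\ip{\tx_i}{\tx_j}\le\cos d(x_i,x_j)\le-\tfrac1{m+1}+\eps.$$
Since $|\sum\tx_i|^2\ge0$, the first two quantities are both $-\frac1{m+1}+O(\eps)$.

Let $a_i\in\mathbb S^m$ be the vertices of a regular simplex. Let $A:\R^{m+1}\to\V$ send $a_i$ to $\tx_i$ and be linear on each cone spanned by $m+1$ of the $a_i$. Then $A$ is $(1+C\eps)$-Lipschitz, so $G_1:=\hat G\circ(1+C\eps)^{-1}A$ is $1$-Lipschitz. It sends $0$ to the vertex, and it has $e\le C\eps$ on the points $3(m+1)a_i$.

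The convex hull of these points contains $\bar B(0,3)$. By Proposition~\ref{p:add}, $G_1$ has additive error $C\eps$ on $\bar B(0,2)$. Apply Theorem~\ref{D} with $t=1$, restrict to $\mathbb S^m$, and take the $X$-component as in Section~\ref{s:A}.
\end{proof}

The linear rate is optimal, as one sees by comparing volumes when $X$ is an $m$-sphere of radius $1-\eps/\pi$.

\begin{thebibliography}{LPRS}
\bibitem[AKP1]{AKP1} S. Alexander, V. Kapovitch, A. Petrunin, \emph{Alexandrov meets Kirszbraun}, Proc. G\"okova Geometry-Topology Conference 2010, 88--109; arXiv:1012.5636.
\bibitem[AKP2]{AKP2} S. Alexander, V. Kapovitch, A. Petrunin, \emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, Amer. Math. Soc., 2024.
\bibitem[BGP]{BGP} Yu. Burago, M. Gromov, G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).
\bibitem[GW]{GW} K. Grove, F. Wilhelm, \emph{Hard and soft packing radius theorems}, Ann. of Math. 142 (1995).
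\bibitem[JL]{JL} Y. Jiang, N. Li, \emph{Curvature integral, volume ratio, bi-Lipschitz for spaces with curvature bounded below}, arXiv:2609.29982.
\bibitem[LS]{LS} U. Lang, V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997).
\bibitem[Le]{Le} N. Lebedeva, \emph{Compactness and bi-Lipschitz stability of Alexandrov spaces}, arXiv:2612.29362.
\bibitem[LP]{LP} N. Lebedeva, A. Petrunin, \emph{Five-point Toponogov theorem}, arXiv:2202.13049.
\bibitem[LG]{LG} T. Le Gouic, \emph{A note on flatness of non separable tangent cone at a barycenter}, arXiv:1906.11536.
\bibitem[LPRS]{LPRS} T. Le Gouic, Q. Paris, P. Rigollet, A. J. Stromme, \emph{Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space}, arXiv:1908.00828.
\bibitem[Oh]{Oh} S. Ohta, \emph{Barycenters in Alexandrov spaces of curvature bounded below}, Adv. Geom. 12 (2012).
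\bibitem[Pe]{Pe} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, 2007.
\bibitem[Pl]{Pl} C. Plaut, \emph{Metric spaces of curvature $\ge k$}, Handbook of Geometric Topology, North-Holland, 2002.
\bibitem[St]{St} K.-T. Sturm, \emph{Metric spaces of lower bounded curvature}, Exposition. Math. 17 (1999).
\bibitem[Yo]{Yo} T. Yokota, \emph{A rigidity theorem in Alexandrov spaces with lower curvature bound}, Math. Ann. 353 (2012); arXiv:0912.0114.
\end{thebibliography}

\end{document}
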